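\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf{Remark}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Sumsets and Hilbert cubes in sets of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound additive configurations in the set $S_k$ of $k$-th powers.
\begin{itemize}
\item[a)]
If $k$ is composite and $A+B\subset S_k\cap[1,N]$, then
$\min(|A|,|B|)=O(\sqrt{\log N})$. This is a power saving over the
bound $O(\log N)$ of Gyarmati.
\item[b)]
For composite $k$, any bound $O(p^\theta)$ for sumsets in the power
residues modulo primes $p$ gives the bound $O((\log N)^\theta)$ in the
integers. The larger sieve gives only the exponent $\theta/(1-\theta)$.
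\item[c)]
For composite $k$, a Diophantine tuple with property $D_k(n)$ has
$O(\sqrt{\log n})$ elements, and a Hilbert cube in $S_k\cap[1,N]$ has
at most $(3+o(1))\log N$ elements.
\item[d)]
Every large finite set $A$ of squares satisfies
$|A+A|\ge |A|\exp((\log|A|)^{1/2-\varepsilon})$.
\end{itemize}
Whether Hilbert cubes in the squares have bounded dimension remains open.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Results on sumsets in higher powers, discussion of methods}
For $k\ge 2$ write $S_k=\{x^k : x\in\N\}$. For positive integers
$a_0,\ldots,a_d$ the set
\[
  H(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}
\]
is a Hilbert cube of dimension $d$. A question of Brown, Erd\H{o}s and
Freedman \cite{BEF} is whether $S_2$ contains Hilbert cubes of every
dimension. The Bombieri--Lang conjecture predicts that it does not, see
\cite{CG}. Infinitely many examples of dimension three are given in
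\cite{BEU}. Dietmann and Elsholtz proved that a cube in $S_k\cap[1,N]$
has dimension $O(\log\log N)$, first for $k\ge3$ \cite{DE12} and then for
$k=2$ \cite{DE15}. Recent results on other arithmetic sets are due to
Croot, Mao and Yip \cite{CMY} and to Dietmann, Elsholtz and Ruzsa
\cite{DER}.

A cube is the sum of two cubes of about half the dimension. The bounds in
\cite{DE12,DE15} therefore rest on an estimate for
\[
  f_k(N)=\max\bigl\{\min(|A|,|B|) : A,B\subset\Z,\
  A+B\subset S_k\cap[1,N]\bigr\},
\]
namely Gyarmati's theorem \cite{Gy} that $f_k(N)\ll_k\log N$. The
corresponding estimate for a single set whose pairwise sums are squares is
due to Rivat, S\'ark\"ozy and Stewart \cite{RSS}.

Such estimates are proved in two steps. The local step shows that, modulo
each suitable prime $p$, one of $A$ and $B$ occupies $O(p^\theta)$ residue
classes; character sums give $\theta=1/2$. The global step is Gallagher's
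larger sieve \cite{Ga}, which converts this into
\begin{equation}\label{eq:larger}
  f_k(N)\ll(\log N)^{\theta/(1-\theta)}.
\end{equation}
The same scheme underlies later work on Diophantine tuples
\cite{DKM,Yip,CY}. There has very recently been progress on the local
side. Cochrane \cite{Co} broke the square-root barrier for bilinear
character sums, and showed that the Paley graph of prime order $p$ has
clique number $O(p^{2/5})$. The value $\theta=2/5$ corresponds to the
exponent $2/3$ in \eqref{eq:larger}.

In this paper we improve the global step when $k$ is composite. Even with
a local bound of square-root strength, this leads to the exponent $1/2$.

\begin{theorem}[Sumsets in composite powers]\label{thm:main}
Let $k$ be composite, let $q$ be its least prime factor, and let $\delta_k$
be the density of the primes $p$ with $\gcd(k,p-1)=q$. Then, as
$N\to\infty$,
\[
  f_k(N)\le\Bigl(\frac{3}{k\delta_k}+o(1)\Bigr)^{1/2}\sqrt{\log N}.
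\]
One always has $k\delta_k\ge2$. In particular,
$f_k(N)\le 1.23\sqrt{\log N}$ once $N$ is large in terms of $k$.
\end{theorem}

The same argument carries any local exponent over to the integers without
loss.

\begin{theorem}[Transference of local bounds]\label{thm:transfer}
Let $k$ be composite with least prime factor $q$, and let $C>0$ and
$0<\theta<1$. Suppose that for every prime $p\equiv1\bmod q$, and all
$U,V\subset\F_p$ such that $U+V$ consists of non-zero $q$-th powers, one
has $\min(|U|,|V|)\le Cp^\theta$. Then, for $N\ge2$,
\[
  f_k(N)\ll_{k,C,\theta}(\log N)^\theta .
\]
\end{theorem}

Thus a local exponent $2/5$ yields $2/5$ in place of $2/3$. None of the
proofs below uses \cite{Co}.

Both theorems come from the following inequality, which is the main new
ingredient. For $k$ with least prime factor $q$ we put
\[
  \mathcal P_k=\{p \text{ prime} : \gcd(k,p-1)=q\}.
\]

\begin{lemma}[A sieve inequality for composite powers]\label{lem:sieve}
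Let $k$ be composite with least prime factor $q$. Let
$L_1,\ldots,L_m\in\Z[X]$ be pairwise non-proportional linear polynomials,
and let $b_1,\ldots,b_m$ be distinct integers such that
$L_i(b_j)\in S_k\cap[1,N]$ for all $i,j$. For a prime $p$, let $\nu(p)$ be
the smaller of the number of distinct $L_i$ modulo $p$ and the number of
distinct $b_j$ modulo $p$. Then
\[
  \sum_{p\in\mathcal P_k}\bigl(m-\nu(p)\bigr)\log p
  \le\frac{qm}{k}\log N+\frac m2\log m .
\]
\end{lemma}

The larger sieve amounts to comparing the size of the Vandermonde
determinant $\det(b_j^{\,i-1})$ with its divisibility by primes. The
logarithm of that determinant can be of order $m^2\log N$. We write
$L_i(b_j)=x_{ij}^k$ and use $\det(x_{ij}^q)$ instead, whose logarithm is
only $O(m\log N+m\log m)$.

For $p\in\mathcal P_k$ the residue of $x^k$ determines that of $x^q$, so
every coincidence among the $L_i$, or among the $b_j$, contributes a factor
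$p$ to this determinant. For the same primes the $k$-th powers form a
proper subgroup of $\F_p^\times$, and this forces many coincidences.

Divisibility of auxiliary determinants is a familiar tool; see Heath-Brown
\cite{HB} for rational points, and Perelli and Zannier \cite{PZ} for
sequences that preserve congruences. We have not found the present choice
of determinant in earlier work on these problems.

\begin{remark}
The method does not apply to prime exponents. If $k$ is prime, then the
primes that give a local obstruction are those with $p\equiv1\bmod k$, and
modulo these primes $x$ is determined by $x^k$ only up to a root of unity.
In particular, we neither answer the question of Brown, Erd\H{o}s and
Freedman nor lower the order of magnitude $\log\log N$ in \cite{DE15}.
\end{remark}

\subsection{Applications, and a result on squares}
The first application concerns the analogue for higher powers of the
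Erd\H{o}s--Moser problem studied in \cite{RSS}.

\begin{corollary}[Pairwise sums]\label{cor:EM}
Let $k$ be composite. If $A\subset\{1,\ldots,N\}$ and $a+a'\in S_k$ for all
distinct $a,a'\in A$, then $|A|\le(\sqrt6+o(1))\sqrt{\log N}$.
\end{corollary}

\begin{corollary}[Hilbert cubes in composite powers]\label{cor:cube}
Let $k$ be composite. If $H=H(a_0;a_1,\ldots,a_d)\subset S_k\cap[1,N]$,
then
\[
  |H|=2^d\le(3+o(1))\log N .
\]
\end{corollary}

Lemma \ref{lem:sieve} also applies to shifted products. A set of positive
integers has property $D_k(n)$ if $ab+n\in S_k$ for any two distinct
elements $a,b$. Let $M_k(n)$ be the supremum of the sizes of such sets.
Dixit, Kim and Murty \cite{DKM} proved that $M_k(n)\ll_k\log n$ for $k\ge3$
and large $n$. For the version with two sets see Yip \cite{Yip} and Croot
and Yip \cite{CY}.

\begin{theorem}[Shifted products in composite powers]\label{thm:product}
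Let $k$ be composite, let $N\ge2$, and let $n$ be an integer with
$1\le|n|\le N$. If $A,B\subset\{1,\ldots,N\}$ and $ab+n\in S_k$ for all
$a\in A$ and $b\in B$, then
\[
  \min(|A|,|B|)\ll_k\sqrt{\log N}.
\]
Moreover, $M_k(n)\ll_k\sqrt{\log n}$ as $n\to+\infty$.
\end{theorem}

We add a result on the squares themselves, in which the size of the
elements plays no role. Let $E(A)$ be the number of solutions of $a+b=c+d$
in $A$. Ruzsa conjectured that $|A+A|\gg|A|^{2-\varepsilon}$ for all finite
sets of squares, and Chang conjectured that $E(A)\ll|A|^{2+\varepsilon}$.
The survey \cite{CG} explains how these conjectures are related to Hilbert
cubes.

Chang \cite{Ch} saved a power of $\log|A|$ over the trivial bounds. For
later results see Schoen \cite{Sch}, Ko\'sciuszko and Schoen
\cite[Theorem 7.7]{KS} and Hegyv\'ari \cite{He}.

\begin{theorem}[Sumsets of sets of squares]\label{thm:squares}
Let $\varepsilon>0$, and let $A\subset S_2$ be finite with $|A|$ large in
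terms of $\varepsilon$. Then
\[
  |A+A|\ge|A|\exp\bigl((\log|A|)^{1/2-\varepsilon}\bigr),\qquad
  E(A)\le|A|^3\exp\bigl(-(\log|A|)^{1/2-\varepsilon}\bigr).
\]
\end{theorem}

This is a short deduction, independent of Lemma \ref{lem:sieve}. As in the
earlier papers, a theorem of Freiman type is combined with a bound for
squares in a progression. The exponent comes from Raghavan's recent form
\cite{Ra} of Freiman's theorem.

\section{Proof of Lemma \ref{lem:sieve}}

We first need to know that the determinant does not vanish. This is a
classical fact about Chebyshev systems, compare \cite{Ka}, and we include
the proof.

\begin{lemma}\label{lem:cheb}
Let $\alpha\in\R\setminus\Z$. Let $L_1,\ldots,L_m$ be pairwise
non-proportional real polynomials of degree at most one, all positive on an
interval $I$. If the real numbers $c_1,\ldots,c_m$ are not all zero, then
$\sum_i c_iL_i^\alpha$ has at most $m-1$ distinct zeros in $I$.
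\end{lemma}

\begin{proof}
We use induction on $m$, for all $\alpha$ simultaneously. The case $m=1$ is
clear. Let $m\ge2$. We may assume that $c_1,\ldots,c_{m-1}$ are not all
zero, since otherwise there is no zero at all.

The function $u=L_1/L_m$ is strictly monotone on $I$ and maps $I$ onto an
interval $J$. Write $L_i=r_iL_m+s_iL_1$. Then $s_i\ne0$ for $i<m$, and the
polynomials $r_i+s_iu$ in the variable $u$ are pairwise non-proportional
and positive on $J$. Division by $L_m^\alpha$ turns the given function into
\[
  g(u)=c_m+\sum_{i<m}c_i(r_i+s_iu)^\alpha .
\]
By the induction hypothesis,
\[
  g'(u)=\sum_{i<m}\alpha c_is_i(r_i+s_iu)^{\alpha-1}
\]
has at most $m-2$ zeros in $J$. By Rolle's theorem $g$ has at most $m-1$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $p\in\mathcal P_k$ and $x,y\in\Z$. If $x^k\equiv y^k\bmod p$, then
$x^q\equiv y^q\bmod p$.
\end{lemma}

\begin{proof}
If $p$ divides one of $x,y$, then it divides both. Otherwise the order of
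$x/y$ in $\F_p^\times$ divides $\gcd(k,p-1)=q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
Write $L_i(b_j)=x_{ij}^k$ with $x_{ij}\in\N$, and consider the integer
matrix
\[
  M=\bigl(x_{ij}^q\bigr)_{1\le i,j\le m}
   =\bigl(L_i(b_j)^{q/k}\bigr)_{1\le i,j\le m}.
\]
As $k$ is composite, we have $0<q/k<1$. Each $L_i$ is positive at every
$b_j$, and hence on $I=[\min_j b_j,\max_j b_j]$. A linear dependence among
the rows of $M$ would give a non-trivial combination of the $L_i^{q/k}$
with $m$ zeros in $I$, which Lemma \ref{lem:cheb} excludes. So
$\det M\ne0$, and by Hadamard's inequality
\begin{equation}\label{eq:size}
  1\le|\det M|\le m^{m/2}N^{qm/k}.
\end{equation}

Now let $p\in\mathcal P_k$. If $b_j\equiv b_{j'}\bmod p$, then
$x_{ij}^k\equiv x_{ij'}^k\bmod p$ for every $i$. By Lemma \ref{lem:root},
the columns $j$ and $j'$ of $M$ are then congruent modulo $p$.

Suppose that the $b_j$ occupy $\nu$ classes. Choose one column for each
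class, and subtract it from the other columns of that class. This leaves
the determinant unchanged and produces $m-\nu$ columns divisible by $p$.
The same reasoning applies to the rows and the polynomials $L_i$. Hence
\[
  p^{\,m-\nu(p)}\mid\det M\qquad(p\in\mathcal P_k).
\]
Comparison with \eqref{eq:size} proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:transfer} and
Corollaries \ref{cor:EM} and \ref{cor:cube}}

\subsection{Preparations}
A prime $p$ lies in $\mathcal P_k$ if and only if the following hold:
$p\equiv1\bmod q$; $p\not\equiv1\bmod\ell$ for every prime $\ell\mid k$
with $\ell>q$; and, in case $q^2\mid k$, also $p\not\equiv1\bmod q^2$. The
prime number theorem for arithmetic progressions therefore gives
\begin{equation}\label{eq:pnt}
  \sum_{\substack{p\le Q\\ p\in\mathcal P_k}}\log p=(\delta_k+o(1))Q,
  \qquad
  \delta_k=\gamma\prod_{\substack{\ell\mid k\\ \ell>q}}
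  \frac{\ell-2}{\ell-1},
\end{equation}
where $\gamma=1/q$ if $q^2\mid k$, and $\gamma=1/(q-1)$ otherwise.

We check that $k\delta_k\ge2$. The quantity $\ell(\ell-2)/(\ell-1)$ equals
$3/2$ for $\ell=3$ and exceeds $3$ for $\ell\ge5$. If $q^2\mid k$, it
follows that $k\delta_k\ge q\ge2$. Otherwise $k$ has a prime factor
$\ell>q$. Then $k\delta_k\ge 2\cdot\frac32$ if $q=2$, while for $q\ge3$ we
have $\ell\ge5$ and $k\delta_k>3$.

For the local step we use the following result. A standard character sum
estimate would do as well, at the cost of a larger constant.

\begin{lemma}[Hanson and Petridis, Theorem 1.2 of \cite{HP}]\label{lem:HP}
Let $p$ be a prime and $G$ a proper subgroup of $\F_p^\times$. If
$U,V\subset\F_p$ and $U+V\subset G\cup\{0\}$, then
\[
  |U||V|\le|G|+|V\cap(-U)|.
\]
\end{lemma}

\subsection{Sumsets}
In both of the following proofs we put $m=f_k(N)$, and we choose sets
$A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,\ldots,b_m\}$ with
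$A+B\subset S_k\cap[1,N]$. Lemma \ref{lem:sieve} applies with
$L_i=X+a_i$, and
\[
  \nu(p)=\min(|A_p|,|B_p|),
\]
where $A_p$ and $B_p$ denote the reductions modulo $p$. For
$p\in\mathcal P_k$, the non-zero elements of $A_p+B_p$ lie in the subgroup
of $q$-th powers, which has order $(p-1)/q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m$ is large, and error terms refer to $m\to\infty$.
For $p\in\mathcal P_k$, Lemma \ref{lem:HP} gives
$\nu(p)^2\le p/q+\nu(p)$. Hence $\nu(p)\le\sqrt{p/q}+1$.

All terms of the sum in Lemma \ref{lem:sieve} are non-negative, so we may
restrict it to $p\le q(m-1)^2$. By \eqref{eq:pnt} and partial summation,
that sum is at least
\begin{align*}
  \sum_{\substack{p\le q(m-1)^2\\ p\in\mathcal P_k}}
  \bigl(m-1-\sqrt{p/q}\,\bigr)\log p
  &=(\delta_k+o(1))\int_0^{qm^2}\bigl(m-\sqrt{u/q}\,\bigr)\,du\\
  &=(\delta_k+o(1))\frac{qm^3}{3}.
\end{align*}
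Since $m\log m=o(m^3)$, we obtain
\[
  (\delta_k+o(1))\frac{qm^3}{3}\le\frac{qm}{k}\log N,
\]
which is the assertion. The last statement of the theorem follows from
$\sqrt{3/2}<1.23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $p\in\mathcal P_k$. Choose $U\subset A_p$ with
$|U|=\lfloor\nu(p)/2\rfloor$, and put $V=B_p\setminus(-U)$. Then
$|V|\ge|U|$, and $U+V$ consists of non-zero $q$-th powers. The hypothesis
gives $\nu(p)\le C'p^\theta$ with $C'=2C+1$.

So $\nu(p)\le m/2$ for all $p\in\mathcal P_k$ up to
$Q=(m/(2C'))^{1/\theta}$. For large $m$, Lemma \ref{lem:sieve} and
\eqref{eq:pnt} yield
\[
  (\delta_k+o(1))Q\le\frac{2q}{k}\log N+\log m .
\]
As $\log m=o(Q)$, we find $Q\ll\log N$, that is $m\ll(\log N)^\theta$.
\end{proof}

\subsection{Pairwise sums and Hilbert cubes}

\begin{proof}[Proof of Corollary \ref{cor:EM}]
Choose two disjoint subsets of $A$, each of size $\lfloor|A|/2\rfloor$.
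Their sumset lies in $S_k\cap[1,2N]$, so $|A|\le2f_k(2N)+1$. Now apply
Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
We argue as in \cite{DE12}. By the theorem of Darmon and Merel \cite{DM},
for $k\ge3$ the set $S_k$ contains no three distinct numbers in arithmetic
progression.

Suppose that two different index sets give the same sum of the $a_i$.
After removing their intersection we have two disjoint index sets with a
common sum $s>0$. Then $a_0$, $a_0+s$ and $a_0+2s$ lie in $H$, which is
impossible. Hence $|H|=2^d$.

Splitting the generators into two groups, we write $H=A+B$ with
$\min(|A|,|B|)=2^{\lfloor d/2\rfloor}$. By Theorem \ref{thm:main},
\[
  2^d\le2f_k(N)^2\le(3+o(1))\log N. \qedhere
\]
\end{proof}

\section{Shifted products, Proof of Theorem \ref{thm:product}}

The local estimate needed here is well known.

\begin{lemma}\label{lem:localprod}
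Let $p\in\mathcal P_k$ with $p\nmid n$. Let $U,V\subset\F_p$ be such that
$uv+n$ is a $k$-th power in $\F_p$ for all $u\in U$ and $v\in V$. Then
$\min(|U|,|V|)\le3\sqrt p$.
\end{lemma}

\begin{proof}
We may assume that $|U|,|V|\ge2$. Put $U'=U\setminus\{0\}$, and let $\chi$
be a character of order $q$ modulo $p$. For each $u\in U'$ we have
$\chi(uv+n)=1$ for all $v\in V$, apart from at most one $v$ for which the
value is zero. Therefore
\[
  |U'|(|V|-1)\le\sum_{u\in U'}\Bigl|\sum_{v\in V}\chi(v+n/u)\Bigr|
  \le(p|U'||V|)^{1/2}.
\]
The second step uses Cauchy's inequality, the fact that the residues $n/u$
are distinct, and the identity
$\sum_{w\in\F_p}|\sum_{v\in V}\chi(v+w)|^2=p|V|-|V|^2$.

It follows that $|U'||V|\le4p$, and so
$\min(|U|,|V|)\le2\sqrt p+1\le3\sqrt p$.
\end{proof}

\begin{lemma}[Dixit, Kim and Murty \cite{DKM}]\label{lem:DKM}
Let $k\ge3$, and let $n$ be a sufficiently large positive integer. A set
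with property $D_k(n)$ has $O_k(1)$ elements larger than $n^3$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $m=\min(|A|,|B|)$, which we may assume to be large. Choose distinct
$a_1,\ldots,a_m\in A$ and distinct $b_1,\ldots,b_m\in B$. The polynomials
$L_i=a_iX+n$ are pairwise non-proportional because $n\ne0$, and
$L_i(b_j)\in S_k\cap[1,2N^2]$.

By Lemma \ref{lem:localprod} we have $\nu(p)\le m/2$ for all
$p\in\mathcal P_k$ with $p\le m^2/36$ and $p\nmid n$. Since
$\sum_{p\mid n}\log p\le\log N$, Lemma \ref{lem:sieve} and \eqref{eq:pnt}
give
\[
  (\delta_k+o(1))\frac{m^2}{36}-\log N
  \le\frac{2q}{k}\log(2N^2)+\log m .
\]
Hence $m\ll_k\sqrt{\log N}$.

Now take a set with property $D_k(n)$, where $n$ is large. Divide its
elements up to $n^3$ into two sets whose sizes differ by at most one, and
apply the first part with $N=n^3$. The remaining elements are covered by
Lemma \ref{lem:DKM}.
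\end{proof}

\section{Sets of squares, Proof of Theorem \ref{thm:squares}}

A convex progression of dimension $r$ in $\Z$ is a set
$P=\phi(\mathcal K\cap\Z^r)$, where $\mathcal K\subset\R^r$ is a convex
body symmetric about the origin and $\phi:\Z^r\to\Z$ is a homomorphism. We
use the following two results.

\begin{lemma}[Raghavan \cite{Ra}]\label{lem:Ra}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the
following property. Let $A\subset\Z$ be finite with $|A+A|\le K|A|$, and
put $R=C_\varepsilon(\log2K)^{1+\varepsilon}$. Then $A$ is covered by at
most $e^R$ translates of a convex progression $P$ of dimension at most $R$
with $|P|\le e^R|A|$.
\end{lemma}

\begin{lemma}[Bombieri and Zannier \cite{BZ}]\label{lem:BZ}
A non-constant arithmetic progression of $L$ integers contains
$O_\varepsilon(L^{3/5+\varepsilon})$ squares. In particular, it contains at
most $C_0L^{2/3}$ squares, for an absolute constant $C_0\ge1$.
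\end{lemma}

We also recall the usual volume bound: for $\lambda\ge1$, the body
$\lambda\mathcal K$ is covered by at most $(2\lambda+1)^r$ translates of
$\mathcal K$.

\begin{proof}[Proof of Theorem \ref{thm:squares}]
We may assume that $\varepsilon<1/2$. Put $K=|A+A|/|A|$, and take $R$ and
$P=\phi(\mathcal K\cap\Z^r)$ from Lemma \ref{lem:Ra}. We may assume that
$R\ge1$. Some translate $x+P$ contains a set $A'\subset A$ with
$|A'|\ge e^{-R}|A|$.

Cover $2\mathcal K$ by $9^r$ translates of $\frac12\mathcal K$. Two lattice
points in the same translate differ by an element of $\mathcal K$, and so
\[
  |P+P|\le9^r|P|\le(9e)^R|A|.
\]

Let $L$ be the least integer with $L^{1/3}>C_0(9e^2)^R$. We claim that
\begin{equation}\label{eq:P}
  |P|\le(4L+1)^r .
\end{equation}
Suppose not, and cover $\mathcal K$ by $(4L+1)^r$ translates of
$\frac1{2L}\mathcal K$. One of them contains two lattice points with
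different images under $\phi$. The difference $v\ne0$ of these images
satisfies $jv\in P$ for $|j|\le L$.

The $L|A'|$ numbers $a-jv$, with $a\in A'$ and $1\le j\le L$, all lie in
$x+P+P$. So some value $z$ occurs at least
\[
  \frac{L|A'|}{|P+P|}\ge L(9e^2)^{-R}>C_0L^{2/3}
\]
times. Then $z+v,\ldots,z+Lv$ contains more than $C_0L^{2/3}$ squares,
contrary to Lemma \ref{lem:BZ}. This proves \eqref{eq:P}.

Since $\log L\ll R$ and $|A|\le e^R|P|$, we conclude that
\[
  \log|A|\ll R^2\ll_\varepsilon(\log2K)^{2+2\varepsilon}.
\]
As $1/(2+2\varepsilon)>1/2-\varepsilon$, the bound for $|A+A|$ follows.

Finally, write $E(A)=|A|^3/K_1$. By the Balog--Szemer\'edi--Gowers theorem
(see \cite{TV}) there is a set $A_1\subset A$ with $|A_1|\gg K_1^{-c}|A|$
and $|A_1+A_1|\ll K_1^{c}|A_1|$, where $c$ is absolute. If $|A|$ is large
and $\log K_1<(\log|A|)^{1/2-\varepsilon}$, then
$\log|A_1|\ge\frac12\log|A|$. The set $A_1$ then violates the bound just
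proved, applied with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
E.~Bombieri, U.~Zannier, A note on squares in arithmetic progressions, II.
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 13 (2002), 69--75.

\bibitem{BEU}
A.~Bremner, C.~Elsholtz, M.~Ulas, There are infinitely many Hilbert cubes
of dimension 3 in the set of squares. arXiv:2604.05459.

\bibitem{BEF}
T.C.~Brown, P.~Erd\H{o}s, A.R.~Freedman, Quasi-progressions and descending
waves. J. Combin. Theory Ser. A 53 (1990), 81--95.

\bibitem{Ch}
M.-C.~Chang, On problems of Erd\H{o}s and Rudin.
J. Funct. Anal. 207 (2004), 444--460.

\bibitem{CG}
J.~Cilleruelo, A.~Granville, Lattice points on circles, squares in
arithmetic progressions and sumsets of squares. In: Additive Combinatorics,
CRM Proc. Lecture Notes 43 (2007), 241--262.

\bibitem{Co}
A.~Cochrane, Breaking the square-root barrier for Paley cliques and
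bilinear character sums. arXiv:2612.36673.

\bibitem{CMY}
E.~Croot, J.~Mao, C.H.~Yip, Hilbert cubes in sets with arithmetic
properties. arXiv:2603.14654.

\bibitem{CY}
E.~Croot, C.H.~Yip, Diophantine tuples and product sets in shifted powers.
arXiv:2504.04354.

\bibitem{DM}
H.~Darmon, L.~Merel, Winding quotients and some variants of Fermat's last
theorem. J. Reine Angew. Math. 490 (1997), 81--100.

\bibitem{DE12}
R.~Dietmann, C.~Elsholtz, Hilbert cubes in progression-free sets and in the
set of squares. Israel J. Math. 192 (2012), 59--66.

\bibitem{DE15}
R.~Dietmann, C.~Elsholtz, Hilbert cubes in arithmetic sets.
Rev. Mat. Iberoam. 31 (2015), 1477--1498.

\bibitem{DER}
R.~Dietmann, C.~Elsholtz, I.~Ruzsa, Sieving with square conditions and
applications to Hilbert cubes in arithmetic sets. arXiv:2603.17132.

\bibitem{DKM}
A.B.~Dixit, S.~Kim, M.R.~Murty, Generalized Diophantine $m$-tuples.
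Proc. Amer. Math. Soc. 150 (2022), 1455--1465.

\bibitem{Ga}
P.X.~Gallagher, A larger sieve. Acta Arith. 18 (1971), 77--81.

\bibitem{Gy}
K.~Gyarmati, On a problem of Diophantus. Acta Arith. 97 (2001), 53--65.

\bibitem{HP}
B.~Hanson, G.~Petridis, Refined estimates concerning sumsets contained in
the roots of unity. Proc. London Math. Soc. 122 (2021), 353--358.

\bibitem{HB}
D.R.~Heath-Brown, The density of rational points on curves and surfaces.
Ann. of Math. 155 (2002), 553--595.

\bibitem{He}
N.~Hegyv\'ari, Note on the sumset of squares. arXiv:2504.13230.

\bibitem{Ka}
S.~Karlin, Total Positivity, Vol. I. Stanford University Press, 1968.

\bibitem{KS}
T.~Ko\'sciuszko, T.~Schoen, New bounds in the Bogolyubov--Ruzsa lemma.
arXiv:2311.04125.

\bibitem{PZ}
A.~Perelli, U.~Zannier, On recurrent mod $p$ sequences.
J. Reine Angew. Math. 348 (1984), 135--146.

\bibitem{Ra}
R.~Raghavan, Improved bounds for the Freiman--Ruzsa theorem.
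Preprint, arXiv (2025).

\bibitem{RSS}
J.~Rivat, A.~S\'ark\"ozy, C.L.~Stewart, Congruence properties of the
$\Omega$-function on sumsets. Illinois J. Math. 43 (1999), 1--18.

\bibitem{Sch}
T.~Schoen, Near optimal bounds in Freiman's theorem.
Duke Math. J. 158 (2011), 1--12.

\bibitem{TV}
T.~Tao, V.~Vu, Additive Combinatorics. Cambridge University Press, 2006.

\bibitem{Yip}
C.H.~Yip, Multiplicatively reducible subsets of shifted perfect $k$-th
powers and bipartite Diophantine tuples. arXiv:2312.14450.

\end{thebibliography}
\end{document}
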